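\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sha}{Sha}

\title[Geometrically Abelian Sections]{Geometrically Abelian Sections over\\ Number Fields and Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that an abelian variety over a $p$-adic field has an open subset $U$ such that a Galois section is geometric exactly when it lifts to the geometrically abelian fundamental group of $U$. We extend this theorem to two further classes of fields. Over a function field of transcendence degree at least two, with arbitrary ground field, one open subset singles out the limits of geometric sections. Over a number field, one open subset singles out the sections that are geometric at every place. Both results are unconditional and apply to the Albanese torsor of any smooth proper variety. The first fails in transcendence degree one.
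\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's section conjecture describes the rational points of a hyperbolic curve by the sections of $\pi_1(X)\to G_K$. An abelian variety usually has far more sections than points. Over a $p$-adic field, Choi \cite[Theorem 1.1]{Cho26}, extending work of Sa\"idi on curves \cite{Sai21}, showed how to discard the superfluous ones. There is a dense open $U\subseteq A$ such that a section of $\pi_1(A)$ comes from a point if and only if it lifts to $\pi_1(U)^{(\ab)}$, the extension of $G_K$ by $\pi_1(U_{\bar K})^{\ab}$.

His proof rests on local Tate duality. Over finitely generated fields he obtains the vanishing of the relative Brauer group, but no point on the Albanese torsor \cite[Theorem 1.4]{Cho26}. He also explains why his criterion is insufficient over number fields \cite[Remark 4.8]{Cho26}. We show that a suitably chosen open subset does work over these fields, with one exception discussed below, and over many others.

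Let $e$ be the characteristic exponent of $K$. If $e>1$, we always work prime to $e$; see Section~\ref{sec:conv}. A section for a torsor $P$ under a semi-abelian variety $G$ determines a tower of $G$-torsors $P_n\to P$, each a twisted form of multiplication by $n$. We call the section \emph{pro-geometric} if all the classes $[P_n]$ vanish. In characteristic zero this means that, modulo every $n$, it agrees with the section of a rational point. For $P=A$ it means that its class lies in $\widehat{A(K)}\subseteq H^1(K,TA)$. For a proper torsor over a $p$-adic field, it is the same as being geometric. Over a global field, a section is \emph{Selmer} if it is pro-geometric over every completion.

\begin{thm}\label{thm:main}
Let $P$ be a torsor under an abelian variety $A$ over $K$. In each case below there is a dense open $U_0\subseteq P$ such that the stated equivalence holds for all dense open $U\subseteq U_0$ and all sections $s:G_K\to\pi_1(P)$.
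\begin{enumerate}
\item If $K$ is finitely generated of transcendence degree at least $2$ over an arbitrary field, then $s$ lifts to $\pi_1(U)^{(\ab)}$ if and only if it is pro-geometric.
\item If $K$ is a global field, then $s$ lifts to $\pi_1(U)^{(\ab)}$ if and only if it is Selmer.
\end{enumerate}
\end{thm}

Case (1) includes $\Q(x,y)$, $\Q_p(x,y)$, $\mathbb C(x,y)$ and $\F_p(x,y)$. In case (2) the substance is that, over a number field, the same $U_0$ serves all places at once. One may replace ``Selmer'' by ``pro-geometric'' for $P=A$ precisely when $\Sha(A)\{\ell\}$ is finite for all primes $\ell\ne e$.

To treat the two cases together, we call a section \emph{admissible} if it is Selmer when $K$ is global, and pro-geometric otherwise. Recall from \cite{Sai12,Cho26} that a section $s$ is \emph{uniformly orthogonal to $\Pic^0$} if its Chern class obstructions $s^*c_1(L)$ vanish for all finite separable $F/K$ and all $L\in\Pic^0(X_F)$. The following extends \cite[Theorem 1.2]{Cho26}.

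\begin{thm}\label{thm:alb}
Let $K$ be as in Theorem~\ref{thm:main}, and let $X/K$ be a smooth proper variety. There are a finite separable extension $F/K$ and $L_1,\dots,L_r\in\Pic^0(X_F)$ such that the following are equivalent for every section $s$ of $\pi_1(X)^{(\ab)}$:
\begin{enumerate}
\item $s^*c_1(L_i)=0$ for $1\le i\le r$;
\item $s$ is uniformly orthogonal to $\Pic^0$;
\item the induced section $s^a$ of $\pi_1(\Alb^1_X)$ is admissible.
\end{enumerate}
These conditions hold if $s$ lifts to $\pi_1(U)^{(\ab)}$ for a dense open $U$ such that the $L_i$ are trivial on $U_F$.
\end{thm}

\begin{cor}\label{cor:period}
Let $K$ and $X$ be as above. If $K$ is global, assume that $\Sha(\Alb^0_X)\{\ell\}$ is finite for all $\ell\neq e$. Then for all sufficiently small dense open $U\subseteq X$, every section of $\pi_1(U)^{(\ab)}$ induces a pro-geometric section for $\Alb^1_U$. Such a section exists if and only if the generic period of $X$ is a power of $e$, that is, equal to $1$ in characteristic zero.
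\end{cor}

The only infinite finitely generated fields not covered so far are those of transcendence degree one over $\Q$. For these our result is in general conditional. Over arbitrary ground fields, the bound $2$ is sharp.

\begin{thm}\label{thm:one}
\begin{enumerate}
\item Let $K$ be the function field of a curve over a number field $k$. The conclusions of Theorem~\ref{thm:main}(1), Theorem~\ref{thm:alb} and Corollary~\ref{cor:period} hold over $K$ if the Albanese variety $A$ is isotrivial. They also hold if a smooth projective $k$-model of the function field of $A^t$ satisfies the Tate conjecture for divisors over all finite extensions of $k$.
\item Let $k$ be $p$-adic, or algebraically closed of characteristic zero. Over some function field in one variable over $k$, there is a genus one curve without rational points that has a section lifting to $\pi_1(U)^{(\ab)}$ for every dense open $U$.
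\end{enumerate}
\end{thm}

The main step is to find finitely many points of $A^t(\bar K)$ whose Tate pairings detect every inadmissible section. Over a function field, we choose some points with sufficiently general first derivatives, to detect ramification. One further point comes from a Lefschetz theorem for Brauer groups. Over a number field, we combine a theorem of Im and Larsen \cite{IL08}, the compactness of $G_\Q$, and $p$-adic transcendence.

Several earlier works are close to ours. Abelian \emph{birational} sections over number fields were studied by Harari--Szamuely \cite{HS09} and Esnault--Wittenberg \cite{EW10}. Assuming the finiteness of $\Sha$, the existence criterion of Corollary~\ref{cor:period} for such sections follows from \cite{EW10,Wit08}. Krashen, Lieblich and Shin \cite{KLS23} used a Lefschetz theorem on the total space to show that, in transcendence degree at least $3$, a nonzero Brauer class is nonzero at some closed point. Section~\ref{sec:function} follows the same idea. In that section we need transcendence degree $2$, and we need points that do not depend on the class or on the prime $\ell$.

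Section~\ref{sec:test} contains the formal part of the argument. The required points are constructed in Section~\ref{sec:function} for function fields and in Section~\ref{sec:global} for global fields. Section~\ref{sec:appl} deduces the main theorems, and Section~\ref{sec:one} treats transcendence degree one.

\subsection{Notations and Conventions}\label{sec:conv}

We write $\bar K$ for a separable closure and $A^t$ for the dual of $A$. The integer $n$ and the prime $\ell$ are always prime to $e$. For an abelian group $M$, put $TM=\varprojlim M[n]$ and $\widehat M=\varprojlim M/n$. Geometric fundamental groups in the statements are taken prime to $e$, and $[P]$ is the prime-to-$e$ component of the class of a torsor. The period of a smooth variety is the order of its Albanese torsor. The generic period is the supremum of the periods of the dense open subsets.

The group $TM$ is torsion-free, and we constantly use the following fact:
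\begin{equation}\label{eq:star}
\text{if $M\to M'$ has kernel of finite exponent, then $TM\to TM'$ is injective.}
\end{equation}
In particular, finite field extensions induce injections on $T\Br(K)$ and $TH^1(K,A)$. For purity and residues of Brauer classes we refer to \cite[Chapter 3]{CTS21}.

\section{Chern classes and test sets}\label{sec:test}

In this section $K$ is arbitrary. We first recall what we need from \cite{Cho26}, and then give a criterion for lifting sections.

Sections of $\pi_1(A)$ are classified by the middle term of the Kummer sequence
\[0\to\widehat{A(K)}\xrightarrow{\ \delta\ }H^1(K,TA)\to TH^1(K,A)\to0 .\]
The image $\bar c$ of a class $c$ is, up to sign, the sequence $([P_n])_n$ attached to its tower. For $b\in A^t(F)$, the Weil pairing gives
\[\langle c,b\rangle=c_F\cup\delta b\in\varprojlim H^2(F,\mu_n)=T\Br(F).\]
We write $c\perp b$ if this class vanishes. By \eqref{eq:star}, this does not depend on the finite extension $F/K$ over which $b$ is considered.

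\begin{thm}\label{thm:recall}
Let $X$ be smooth and proper, $a:X\to\Alb^1_X$ its Albanese map, $U\subseteq X$ dense open, and $F/K$ finite separable.
\begin{enumerate}
\item \cite[Proposition 3.1]{Cho26} If a section $s$ of $\pi_1(A)$ has class $c$, and $L_b$ is the line bundle of $b\in A^t(F)$, then $s^*c_1(L_b)=\pm\langle c,b\rangle$. In particular $\langle\delta y,b\rangle=0$ for $y\in A(F)$.
\item \cite[Proposition 4.6, Lemma 6.1(1)]{Cho26} The map $a^*:\Pic^0(\Alb^1_{X,F})\to\Pic^0(X_F)$ is bijective and preserves Chern class obstructions. If $s$ lifts to $\pi_1(U)^{(\ab)}$ and $L\in\Pic^0(X_F)$ is trivial on $U_F$, then $s^*c_1(L)=0$.
\item (\cite{Wit08}, \cite[Section 2]{Cho26}) The group $\Alb^0_U$ is an extension of $\Alb^0_X$ by a torus. Suppose that the divisors outside $U_{\bar K}$ generate $\NS(X_{\bar K})$. Then $\pi_1(U)^{(\ab)}=\pi_1(\Alb^1_U)$. Moreover, for dense open $V\subseteq U$, the group $\Alb^0_V$ is an extension of $\Alb^0_U$ by a quasi-split torus.
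\end{enumerate}
\end{thm}

\begin{lem}\label{lem:bounded}
Let $(P_n)$ be the tower of a section. If some integer $N\ge1$ kills every $[P_n]$, the section is pro-geometric. If $K$ is global and every $N[P_n]$ is locally trivial, it is Selmer.
\end{lem}

\begin{proof}
We may take $N$ prime to $e$, and then $[P_n]=N[P_{nN}]$.
\end{proof}

Now let $P$ be a torsor under $A$ with a section $s$, and put $\widetilde P=\varprojlim P_n$. Multiplication by $n$ kills $H^i(A_{\bar K},\mu_n)$ for $i>0$. Hence
\begin{equation}\label{eq:tower}
H^i(\widetilde P_F,\mu_n)=H^i(F,\mu_n)\quad\text{for all $i$},\qquad \Pic(\widetilde P_F)[n]=0,
\end{equation}
the second assertion following from the first by Kummer theory. Pulling back Chern classes to $\widetilde P_F$ therefore defines $s^*c_1(L)\in T\Br(F)$ for \emph{every} $L\in\Pic(P_F)$. On $\Pic^0$ this is the obstruction used above. The next lemma is a variant of the cuspidalisation arguments in \cite{Sai12,BES15}.

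\begin{lem}\label{lem:lift}
\begin{enumerate}
\item The class $s^*c_1(L)$ vanishes over any extension of $F$ over which all $P_n$ have points. In particular it vanishes if $s$ is admissible.
\item If $s^*c_1(L)=0$ for all finite separable $F/K$ and all $L\in\Pic(P_F)$, then $s$ lifts to $\pi_1(U)^{(\ab)}$ for every dense open $U\subseteq P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each component of $s^*c_1(L)$ becomes a Chern class on $\widetilde P_F$. It thus dies in $\Br(P_{m,F})$ for some $m$, which gives the first claim. For the second, \eqref{eq:star} lets us assume $P(F)\ne\emptyset$. Then $P_{n,F}$ has order dividing $n$. So all $P_n$ have points over $F$, or over all completions of $F$ if $K$ is global. In the latter case we conclude by the Brauer--Hasse--Noether theorem.

(2) Choose a representative $D$ of each Galois orbit of prime divisors of $P_{\bar K}$ outside $U_{\bar K}$, and let $F_D$ be its field of definition. By hypothesis and \eqref{eq:tower}, $\mathcal O(D)$ has a unique $n$th root on $\widetilde P_{F_D}$ for each $n$. Put $\widetilde U=U\times_P\widetilde P$. Extracting roots of the canonical section of $\mathcal O(D)$, along a cofinal sequence of integers $n$, gives a tower of $\mu_n$-torsors over $\widetilde U_{F_D}$. Take their Weil restrictions to $\widetilde U$, the product over $D$, and the limit over $n$. We obtain a pro-\'etale cover $Y\to\widetilde U\to U$.

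Over $\bar K$, the cover $Y\to\widetilde U$ extracts all roots of the canonical sections of all boundary divisors. The inertia groups of these divisors generate its Galois group, so $Y_{\bar K}$ is connected. Any $\mu_n$-torsor on $U_{\bar K}$ has, on $\widetilde U_{\bar K}$, the same residues as a combination of the root torsors. The difference extends to $\widetilde P_{\bar K}$ and is therefore trivial. So the torsor splits on $Y_{\bar K}$. It follows that the image of $\pi_1(Y)$ in $\pi_1(U)^{(\ab)}$ maps isomorphically onto $G_K$. This is a lift of $s$, since $Y\to P$ factors through $\widetilde P$.
\end{proof}

\begin{defn}
A \textbf{test set} for $A/K$ is a finite set $\Sigma\subseteq A^t(\bar K)$ such that every $c\in H^1(K,TA)$ with $c\perp b$ for all $b\in\Sigma$ is the class of an admissible section.
\end{defn}

\section{Test sets over function fields}\label{sec:function}

The goal here is the following.

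\begin{thm}\label{thm:function}
If $K$ is finitely generated of transcendence degree at least $2$ over a field $k$, then every abelian variety $A/K$ has a test set.
\end{thm}

By \eqref{eq:star} we may replace $K$ by a finite separable extension. We may also make any purely inseparable extension. Indeed, this is injective on the prime-to-$e$ part of $H^1(K,A)$, and every algebraic point of $A^t$ has an $e$-power multiple in $A^t(\bar K)$.

After enlarging $k$, we may therefore assume that $k$ is perfect and $K=k(S)$ for a smooth geometrically connected surface $S$. Shrinking $S$, we extend $A$ and $B=A^t$ to abelian schemes $\mathcal A$ and $\cB$ over $S$.

\subsection{Detecting ramification}

A class in $H^1(K,TA)$ may ramify along infinitely many curves of $S$. We need finitely many points that detect ramification along all of them.

\begin{lem}\label{lem:jets}
Suppose $k$ is algebraically closed. There are a nonempty connected \'etale $S$-scheme $S'$ and $b_1,\dots,b_r\in\cB(S')$ with the following property. Let $D\subseteq S'$ be a smooth connected locally closed curve, and let $h:\cB_D\to B_0$ be a morphism to an abelian variety over $k$. If $h$ is constant on each $b_i(D)$, then $h$ is constant.
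\end{lem}

\begin{proof}
For a closed point $x\in S$ and a line $v\subseteq T_xS$, let $E_v\subseteq T_{\cB}|_{\cB_x}$ be the preimage of $v$. It is a vector bundle on the proper variety $\cB_x$. Given disjoint sections $b_i$ over an \'etale $S$-scheme, call $v$ \emph{bad} if a nonzero global section of $E_v^\vee$ kills all the lines $db_i(v)$. The kernels of the surjections $E_v^\vee\to\bigoplus_i(db_i(v))^\vee$ form a flat family over the projectivized tangent bundle of the base. By semicontinuity, the bad lines form a closed set.

Fix $x$. By smoothness, every nonvertical line in a fibre of $E_v$ is $db(v)$ for some \'etale local section $b$, and such lines span that fibre. Since $H^0(E_v^\vee)$ is finite-dimensional, any given $v\subseteq T_xS$ ceases to be bad after we add finitely many sections through new points of $\cB_x$. By noetherian induction we can arrange that no line over $x$ is bad. By properness there are then no bad lines over some \'etale neighbourhood $S'$ of $x$.

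Suppose that $h$ is nonconstant but constant on each $b_i(D)$. We may assume $dh\ne0$. Indeed, if $dh=0$ in characteristic $p$, then $h$ factors through the homeomorphism $B_0^{(1/p)}\to B_0$ given by Frobenius, and this can happen only finitely often. So for some invariant form $\omega$ on $B_0$ and some $x\in D$, the form $h^*\omega$ does not vanish at every point of $\cB_x$. For $v=T_xD$ it gives a nonzero section of $E_v^\vee$ that kills each $db_i(v)$. This is a contradiction.
\end{proof}

Apply the lemma over $\bar k$. After a finite extension of $K$ we may assume that $S'=S$ and that $b_1,\dots,b_r\in\cB(S)$.

\begin{lem}\label{lem:unram}
Let $c=(c_n)\in H^1(K,TA)$ be orthogonal to $b_1,\dots,b_r$. Then each $c_n$ lies in $H^1(S,\mathcal A[n])\subseteq H^1(K,A[n])$.
\end{lem}

\begin{proof}
By purity it suffices to show that the residue of $c$ along each integral curve $D\subseteq S$ vanishes. We may assume $k=\bar k$ and shrink $D$. Put $\kappa=k(D)$ and fix $\ell$. Via the Weil pairing, the $\ell$-part of the residue is a $G_\kappa$-invariant linear form $\varphi:T_\ell\cB_\kappa\to\Z_\ell$. The class $\delta b_i$ is unramified, so the residue of $\langle c,b_i\rangle$ is $\pm\varphi_*\delta(b_i|_D)\in H^1(\kappa,\Z_\ell)$. Hence $\varphi_*\delta(b_i|_D)=0$ for all $i$.

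The variety $\cB_\kappa$ is isogenous to $B_{0,\kappa}\times B_1$, where $B_0$ is defined over $k$ and $B_1$ has zero $\kappa/k$-trace. By the Lang--N\'eron theorem, $B_1^t(\kappa)$ is finitely generated. As $\kappa$ contains all roots of unity, $T_\ell B_1$ has no nonzero invariant linear form. So $\varphi$ comes from a form $\varphi_0:T_\ell B_0\to\Q_\ell$ through a surjection $\cB_\kappa\to B_{0,\kappa}$. Spread this surjection out to $h:\cB_D\to B_0$.

Let $J$ be the Jacobian of the smooth completion of $D$, and let $u_i:J\to B_0$ be induced by $h\circ b_i$. The surjection $\cB_D\to B_0/\sum_iu_i(J)$ is constant on each $b_i(D)$. By Lemma~\ref{lem:jets} it is constant, so $\sum_iu_i(J)=B_0$. On the other hand, $\varphi_*\delta(b_i|_D)$ is, up to sign, the composite
\[G_\kappa\twoheadrightarrow T_\ell J\xrightarrow{u_i}T_\ell B_0\xrightarrow{\varphi_0}\Q_\ell .\]
All these composites vanish, so $\varphi_0=0$.
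\end{proof}

\subsection{Restricting Brauer classes to a surface}

In positive characteristic we use the following two theorems.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item (Ambrosi \cite{Amb23}, Christensen \cite[Theorem 1.0.1]{Chr18}) Let $k\ne\bar\F_p$ be algebraically closed of characteristic $p$. A smooth proper family over a smooth connected $k$-variety has a closed fibre with the same Picard number as its geometric generic fibre.
\item (Morrow \cite[Corollary 1.5]{Mor19}) Let $H$ be a smooth ample divisor on a smooth projective variety $W$ over a perfect field of characteristic $p$. Suppose the rational crystalline Chern class of $L\in\Pic(H)$ lifts to $H^2_{\mathrm{crys}}(W)_\Q$. Then it is the restriction of the class of an element of $\Pic(W)_\Q$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:NL}
Let $W$ be a smooth connected projective variety of dimension at least $3$ over an algebraically closed field $k$. For $m\gg0$, every dense open $\Omega\subseteq|\mathcal O_W(m)|$ contains a smooth divisor $H$ such that $T\Br(W)\to T\Br(H)$ is injective.
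\end{lem}

\begin{proof}
By the Kummer sequence, we need the following for all $\ell$:
\begin{equation}\label{eq:NL}
\xi\in H^2(W,\Q_\ell(1)),\quad \xi|_H\in\NS(H)_{\Q_\ell}\quad\Longrightarrow\quad\xi\in\NS(W)_{\Q_\ell}.
\end{equation}
Restriction to $H$ is injective on $H^2$ by the weak Lefschetz theorem. If $\dim W\ge4$ and $m\gg0$, then $\Pic(W)=\Pic(H)$ by \cite[XII, Corollaire 3.6]{SGA2}, and \eqref{eq:NL} follows. In characteristic zero we may take $k=\mathbb C$. The Lefschetz $(1,1)$ theorem gives $H^2(W,\Q(1))\cap\NS(H)_\Q=\NS(W)_\Q$, and we tensor with $\Q_\ell$.

There remains the case of a threefold in characteristic $p$. Choose a Lefschetz pencil $(H_t)$ meeting $\Omega$. Let $C\subseteq\mathbb P^1$ parametrize its smooth members in $\Omega$, and let $\eta$ be the generic point of $C$.

\textbf{Case 1: $k\neq\bar\F_p$.} Choose $H=H_t$ as in Theorem~\ref{thm:input}(1). For $\xi$ as in \eqref{eq:NL}, the class $\xi|_{H_{\bar\eta}}$ lies in $\NS(H_{\bar\eta})_{\Q_\ell}$. It is Galois invariant, so it lies in the span of $\Pic(H_\eta)$. The total space of the pencil is the blow-up of $W$ along a smooth connected curve, and the exceptional divisor restricts to $\mathcal O(m)$ on $H_\eta$. Hence $\Pic(W)\to\Pic(H_\eta)$ is surjective, which proves \eqref{eq:NL}.

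\textbf{Case 2: $k=\bar\F_p$.} Descend everything to $\F_q$. Enlarge $q$ so that no eigenvalue of Frobenius on $H^2(W,\Q_\ell(1))$ is a root of unity other than $1$; this condition is independent of $\ell$. Fix one prime $\ell_0\ne p$. By \cite[\S\S4.2--4.3]{Del80} there is an orthogonal decomposition
\[H^2(H_{\bar\eta},\Q_{\ell_0}(1))=H^2(W,\Q_{\ell_0}(1))\oplus V,\]
and the geometric monodromy group is topologically generated by orthogonal reflections in vectors of $V$. It has no nonzero invariants in $V$, so these vectors span $V$.

Choose among them a basis $v_1,\dots,v_N$, with reflections $r_1,\dots,r_N$. The product $r_1\cdots r_N$ fixes no nonzero $x\in V$. Indeed, for a fixed vector $x$, the element $r_1x-x=r_2\cdots r_Nx-x$ lies both on the line through $v_1$ and in the span of $v_2,\dots,v_N$. So it vanishes, and by induction $x$ is orthogonal to every $v_i$.

Having no eigenvalue $1$ on $V$ is an open condition, invariant under conjugation. By Chebotarev's theorem there is thus a closed point $t$ of $C/\F_q$ whose Frobenius $\Phi$ has no eigenvalue $1$ on $V$. Put $H=H_t\otimes_{\F_q(t)}k$. By \cite{KM74}, the characteristic polynomial of Frobenius on $H^2(H)/H^2(W)$ is the same in crystalline cohomology. So the crystalline Chern class of every line bundle on $H_t$ lifts to $W$. Theorem~\ref{thm:input}(2) now gives $\NS(H)_\Q^\Phi\subseteq\NS(W)_\Q$.

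Finally, let $\ell$ be arbitrary and let $\xi$ be as in \eqref{eq:NL}. Some power of $\Phi$ fixes $\xi$, so $\Phi$ itself does, by the choice of $q$. Hence $\xi|_H\in\NS(H)^\Phi_{\Q_\ell}\subseteq\NS(W)_{\Q_\ell}$.
\end{proof}

\begin{prop}\label{prop:surface}
There are a smooth connected surface $Z^\circ$ and a morphism $Z^\circ\to\cB$ such that $Z^\circ$ dominates $S$ and $T\Br(\cB)\to T\Br(Z^\circ)$ is injective.
\end{prop}

\begin{proof}
The Brauer group of a smooth variety injects into that of its function field. By \eqref{eq:star}, we may thus pass to alterations and to finite extensions of $k$. By \cite{dJ96} we replace $\cB$ by $W^\circ=W\setminus\bigcup_iD_i$, where $W$ is smooth, projective and geometrically connected and $\bigcup_iD_i$ has strict normal crossings.

As long as the dimension exceeds $2$, a general hypersurface section is transverse to all strata of the boundary, and its interior dominates $S$. Repeated use of Lemma~\ref{lem:NL} over $\bar k$ yields a complete intersection surface $Z\subseteq W_{\bar k}$ with these two properties, such that $T\Br(W_{\bar k})\to T\Br(Z)$ is injective.

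Put $D_i^\circ=D_i\setminus\bigcup_{j\ne i}D_j$. Enlarge $k$ so that $Z$ is defined over $k$, the $D_i$ are geometrically connected, and $Z$ and all $Z\cap D_i^\circ$ have $k$-points. Arrange also that line bundles over $k$ generate $\NS(W_{\bar k})$ and $\NS(Z_{\bar k})$. Let $Z^\circ=Z\cap W^\circ$, and suppose that $\beta\in T\Br(W^\circ)$ vanishes on $Z^\circ$.

The residue of $\beta$ along $D_i$ has components $\rho\in H^1(D_i^\circ,\Z_\ell)$. By transversality $\rho$ vanishes on $Z\cap D_i^\circ$. The curve $Z\cap D_i$ meets every component of $D_i\setminus D_i^\circ$, and does so transversally. So $\rho$ is unramified and extends to $D_i$. It is geometrically trivial by the weak Lefschetz theorem, and it vanishes at a $k$-point. Hence $\rho=0$, and $\beta\in T\Br(W)$ by purity.

Now $\beta|_Z=0$, so $\beta$ vanishes on $W_{\bar k}$ and at a $k$-point of $Z$. The classes in $\Br(W)$ with these two properties form the group $H^1(k,\Pic W_{\bar k})$. By \eqref{eq:star}, it suffices to show that
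\[H^1(k,\Pic W_{\bar k})\to H^1(k,\Pic Z_{\bar k})\]
has kernel of finite exponent. By the choice of $k$, the group $H^1(k,\NS(W_{\bar k}))$ has finite exponent, and $H^1(k,\Pic^0Z_{\bar k})$ injects into $H^1(k,\Pic Z_{\bar k})$. The restriction map of Picard varieties has finite kernel by the weak Lefschetz theorem, so it has a left inverse up to isogeny. These three facts give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
The generic point of $Z^\circ$ gives a point of $B$ over a finite extension of $K$. Let $b_0\in B(\bar K)$ be an $e$-power multiple of it. We show that $\{b_0,b_1,\dots,b_r\}$ is a test set. Let $c$ be orthogonal to these points, so that $c_n\in H^1(S,\mathcal A[n])$ by Lemma~\ref{lem:unram}.

Let $\tau_n\in H^1(\cB,\cB[n])$ be the class of the torsor $[n]:\cB\to\cB$. The classes $c_n\cup\tau_n\in H^2(\cB,\mu_n)$ define $\beta=(\beta_n)\in T\Br(\cB)$, whose value at a point $b$ of $B$ is $\langle c,b\rangle$. Since $c\perp b_0$, we have $\beta|_{Z^\circ}=0$. Thus $\beta=0$ by Proposition~\ref{prop:surface}.

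In the Hochschild--Serre spectral sequence for $B/K$, the class $c_n\cup\tau_n$ is geometrically trivial and has image $\pm c_n$ in $H^1(K,H^1(B_{\bar K},\mu_n))=H^1(K,A[n])$. Comparing with the spectral sequence for $\mathbb G_m$, we see that $\beta_n=0$ forces $c_n$ to die in $H^1(K,\Pic B_{\bar K})$. The kernel of $H^1(K,A)\to H^1(K,\Pic B_{\bar K})$ is a torsion quotient of $\NS(B_{\bar K})^{G_K}$, hence finite. By \eqref{eq:star} we get $\bar c=0$.
\end{proof}

\section{Test sets over global fields}\label{sec:global}

We now prove the global counterpart of Theorem~\ref{thm:function}.

\begin{thm}\label{thm:global}
Every abelian variety over a global field has a test set.
\end{thm}

Local duality handles any single place. To handle all places together, we need a criterion for $p$-adic density that does not depend on $p$. The next lemma is a weak form of a theorem of Waldschmidt, written in \cite{Wal11} for rational points of simple abelian varieties. We prove the version we need by Laurent's method of interpolation determinants.

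\begin{lem}\label{lem:trans}
Let $B/\Q$ be an abelian variety of dimension $g\ge1$, let $L\subseteq\Q_p$ be a number field, and put $r=2g^2$. Suppose that $b_1,\dots,b_r\in B(L)$ are $\Z$-linearly independent in every nonzero quotient of $B_{\bar\Q}$. Then they generate a subgroup with open closure in $B(\Q_p)$.
\end{lem}

\begin{proof}
Otherwise their logarithms span a subspace of $\operatorname{Lie}B_{\Q_p}$ of dimension $d$ with $1\le d<g$. Embed $B\subseteq\mathbb P^N_\Q$ with origin $(1:0:\dots:0)$. Choose coordinates $z$ on this subspace, scaled so that the functions $(x_j/x_0)\circ\exp$ are given on $p\Z_p^d$ by series in $\Z_p[[z]]$. Replacing the $b_i$ by multiples, we may assume that they lie in $\exp(p\Z_p^d)$. Put $\Gamma(R)=\{\sum m_ib_i:0\le m_i\le R\}$. Below, $D$ is a large integer and all constants are independent of $D$.

Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi86} gives a constant $C$ with the following property. If a form of degree $D$ vanishes on $\Gamma(gR)$ but not on $B$, then $\Gamma(R)$ has at most $CD^g$ elements modulo some proper abelian subvariety. By our hypothesis this forces $R^r\le CD^g$.

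Take the least integer $R$ with $R^r>CD^g$, so that $R^2\ll D^{1/g}$. Evaluation on $\Gamma(gR)$ is then injective on the degree $D$ part of the homogeneous coordinate ring of $B$, which has dimension $M\asymp D^g$. So there are monomials $f_1,\dots,f_M$ of degree at most $D$ in the $x_j/x_0$, and points $y_1,\dots,y_M\in\Gamma(gR)$, with
\[\Delta=\det(f_i(y_j))\in L^\times .\]
The $y_j$ have logarithmic height $O(R^2)$. So $\Delta$ has height at most $\log M!+O(MDR^2)$, and the product formula gives $v_p(\Delta)\ll MD^{1+1/g}$.

On the other hand, write $y_j=\exp(z_j)$ with $z_j\in p\Z_p^d$ and expand each $f_i\circ\exp$. This expresses $\Delta$ as a convergent $\Z_p$-linear combination of determinants $\det(z_j^{\alpha_i})$, with distinct multi-indices $\alpha_1,\dots,\alpha_M\in\mathbb N^d$. Each has valuation at least $\sum_i|\alpha_i|\gg M^{1+1/d}$. Therefore $D^{g/d}\ll D^{1+1/g}$. Since $g/d\ge1+1/(g-1)$, this fails for large $D$.
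\end{proof}

We also need points that are defined over $\Q_p$, although $B(\Q)$ may be finite. These come from the theorem of Im and Larsen \cite{IL08}: if every finite extension of a field $E$ of characteristic zero is cyclic, then every nonzero abelian variety over $E$ has infinite rank.

\begin{prop}\label{prop:dense}
Let $B/\Q$ be an abelian variety. There is a finite set $\Sigma\subseteq B(\bar\Q)$ such that for every prime $p$, and a suitable embedding $\iota:\bar\Q\to\bar\Q_p$, the set $\iota(\Sigma)\cap B(\Q_p)$ generates a subgroup with open closure.
\end{prop}

\begin{proof}
Assume $g=\dim B\geq1$ and put $r=2g^2$. Let $\sigma\in G_\Q$, with fixed field $E$. Up to isogeny, $B_E^r$ is a product of powers $C^m$ of pairwise nonisogenous simple abelian varieties over $E$. By Im--Larsen, each $C(E)$ contains $m$ points that are linearly independent over $\operatorname{End}_E(C)_\Q$. So there is a tuple $b\in B^r(E)$ killed by no nonzero $E$-homomorphism to an abelian variety. The Zariski closure of $\Z b$ is defined over $E$, so it is all of $B^r$. In particular the coordinates of $b$ are independent in every nonzero quotient of $B_{\bar\Q}$.

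The stabilizer of $b$ is an open subgroup of $G_\Q$ containing $\sigma$. By compactness, finitely many such stabilizers cover $G_\Q$. Put the coordinates of the corresponding tuples into $\Sigma$, and let $L$ be a Galois number field over which they are defined. If $p$ is unramified in $L$, the Frobenius element attached to any $\iota$ fixes one of the tuples. That tuple is then defined over $\Q_p$, and Lemma~\ref{lem:trans} applies.

For each of the finitely many remaining $p$, the algebraic points are dense in $B(\Q_p)$ by the implicit function theorem. Add to $\Sigma$ a set of $g$ such points with linearly independent logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For a finite place $v$, Tate duality identifies $H^1(K_v,A)[n]$ with the dual of $A^t(K_v)/n$ \cite[I.3]{Mil06}. In characteristic $p$, the group $A^t(K_v)$ has an open pro-$p$ subgroup, so $TH^1(K_v,A)=0$. Every section is then Selmer, and the empty set is a test set.

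Next let $K=\Q$. Take $\Sigma$ from Proposition~\ref{prop:dense} for $B=A^t$, and let $c$ be orthogonal to $\Sigma$. Consider the continuous homomorphism
\[\langle c_{\Q_p},-\rangle:B(\Q_p)\to T\Br(\Q_p)=\widehat\Z .\]
Its values on $\iota(\Sigma)\cap B(\Q_p)$ vanish over a finite extension of $\Q_p$, hence vanish by \eqref{eq:star}. So it kills an open subgroup. As $\widehat\Z$ is torsion-free, it is zero, and Tate duality gives $\bar c_{\Q_p}=0$. Also $TH^1(\mathbb R,A)=0$. Thus $c$ is Selmer.

For a general number field, let $A'$ be the Weil restriction of $A$ to $\Q$. Shapiro's lemma identifies $c\in H^1(K,TA)$ with a class $c'\in H^1(\Q,TA')$ and preserves the Selmer condition. A point of $(A')^t(\bar\Q)$ is a family $(b_\tau)$ of points on the conjugates of $A^t$, indexed by the embeddings $\tau$ of $K$. Over a large enough Galois number field we have $\langle c',(b_\tau)\rangle=\sum_\tau\langle\tau c,b_\tau\rangle$. Extend each $\tau$ to $\bar\Q$. As $(b_\tau)$ runs through a test set for $A'$, the points $\tau^{-1}b_\tau$ form a test set for $A$.
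\end{proof}

\section{Applications}\label{sec:appl}

We now deduce the main theorems. The proofs use nothing about $K$ except that the Albanese variety has a test set, as provided by Theorems~\ref{thm:function} and~\ref{thm:global}.

\begin{proof}[Proof of Theorem~\ref{thm:alb}]
Put $A=\Alb^0_X$ and $P=\Alb^1_X$, and let $\Sigma$ be a test set for $A$. Choose a finite Galois $F/K$ with $X(F)\ne\emptyset$ and $\Sigma\subseteq A^t(F)$. Identify $P_F$ with $A_F$ by means of a point, and let the $L_i$ be the bundles $a^*L_b$ for $b\in\Sigma$.

The implication (3)$\Rightarrow$(2) follows from Lemma~\ref{lem:lift}(1) and Theorem~\ref{thm:recall}(2), and (2)$\Rightarrow$(1) is trivial. The last assertion of the theorem is also part of Theorem~\ref{thm:recall}(2).

Assume (1). Let $m$ be the order of the torsor $P$. There is a morphism $\phi:P\to A$ that over $F$ has the form $z\mapsto mz+y$. Let $c\in H^1(K,TA)$ be the class of $\phi_*s^a$, and let $c'\in H^1(F,TA)$ be the class of $s^a|_{G_F}$. Then $c_F=mc'+\delta y$. By Theorem~\ref{thm:recall}(1), both $c'$ and $\delta y$ are orthogonal to $\Sigma$. So is $c$, which is therefore admissible.

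Let $(P_n)$ be the tower of $s^a$. We have shown that $m[P_n]_F$ is zero, or locally trivial if $K$ is global. By corestriction the same holds for $m[F:K][P_n]$. Lemma~\ref{lem:bounded} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:alb} to $X=P$, and choose $U_0$ so that the $L_i$ are trivial on $U_{0,F}$. A section that lifts to some $U\subseteq U_0$ is then admissible. Conversely, admissible sections lift to every $U$ by Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:period}]
Take $U$ so small that the $L_i$ are trivial on $U_F$ and the boundary divisors generate $\NS(X_{\bar K})$. A section of $\pi_1(U)^{(\ab)}$ gives towers $(E_n)$ over $\Alb^1_U$ and $(P_n)$ over $\Alb^1_X$. The second is admissible by Theorem~\ref{thm:alb}. If $K$ is global, each $[P_n]=m[P_{nm}]$ is divisible in $\Sha$, so it vanishes by hypothesis. Thus $[P_n]=0$ in all cases.

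By Theorem~\ref{thm:recall}(3), every $[E_n]$ comes from $H^1$ of a fixed torus, and this group has finite exponent. Lemma~\ref{lem:bounded} shows that all $[E_n]$ vanish. In particular the period of $U$ is a power of $e$. Conversely, if this period is $e^j$, there is a map $\Alb^1_U\to\Alb^0_U$ equivariant for multiplication by $e^j$. It induces an isomorphism of prime-to-$e$ fundamental groups, so $\pi_1(U)^{(\ab)}=\pi_1(\Alb^1_U)$ has a section.

Finally, for $V\subseteq U$ the map $H^1(K,\Alb^0_V)\to H^1(K,\Alb^0_U)$ is injective, by Theorem~\ref{thm:recall}(3) and Hilbert's Theorem 90. So the period of $U$ is the generic period.
\end{proof}

\begin{rmk}
Over $p$-adic fields, \cite{Cho26} only requires that $\Pic^0(U)$ have trivial profinite completion. Here even the same condition on $\Pic(U)$ is not enough. Take an elliptic curve $E/\mathbb C$, $K=\mathbb C(x,y)$ and $U=E_K\setminus\{0\}$. Then $\Pic(U)=E(\mathbb C)$ is divisible, and every section lifts because $\pi_1(U)^{(\ab)}=\pi_1(E_K)$. However, $\widehat{E(K)}=0\ne H^1(K,TE)$.
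\end{rmk}

\section{Transcendence degree one}\label{sec:one}

Over the function field of a curve, the surface $Z$ of Proposition~\ref{prop:surface} must be replaced by a curve, which cannot detect transcendental Brauer classes. The outcome then depends on the ground field.

\begin{proof}[Proof of Theorem~\ref{thm:one}(1)]
By Section~\ref{sec:appl} it suffices to find a test set. If $A$ is isotrivial, we may assume it is constant, after a finite extension of $K$. The Tate conjecture for divisors is birationally invariant, and holds for the product of a curve and an abelian variety by \cite{Fal83}. So we may assume the Tate conjecture as in the statement.

Write $K=k(S)$ with $S$ a smooth curve, and define $\cB$ as before. The residue of $c\in H^1(K,T_\ell A)$ at a closed point $x\in S$ lies in $T_\ell\mathcal A_x(-1)^{G_{k(x)}}$, which is zero for reasons of weight. So the conclusion of Lemma~\ref{lem:unram} holds for every $c$.

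Let $W$ be a smooth projective compactification of $\cB$ with strict normal crossings boundary, and let $Z\subseteq W$ be a general complete intersection curve. The proof of Proposition~\ref{prop:surface} used $\dim Z=2$ only to show that $\rho$ and $\beta$ are geometrically trivial. Here $\rho$ is geometrically trivial because $H^1(D^\circ_{i,\bar k},\Z_\ell)$ is torsion-free with positive weights. The image of $\beta$ lies in $T_\ell\Br(W_{\bar k})^{G_k}$. This group vanishes by the Tate conjecture, since $\NS(W_{\bar k})_{\Q_\ell}$ has a Galois-stable complement in $H^2$. So $T\Br(\cB)\to T\Br(Z\cap\cB)$ is injective. The proof of Theorem~\ref{thm:function} now shows that the generic point of $Z$ forms a test set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(2)]
If $k$ is algebraically closed, then $G_{k(t)}$ is projective, so sections always exist and always lift. The cubic $x^3+ty^3+t^2z^3=0$ has no $k(t)$-point.

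Let $k$ be $p$-adic and $\ell\ne p$. Choose nonisogenous elliptic curves $E_1,E_2$ over $k$ with good reduction and isomorphic special fibres. This is possible because the lifts of a given special fibre have uncountably many $j$-invariants. Put $K=k(E_1)$. A $G_k$-isomorphism $T_\ell E_1\simeq T_\ell E_2$ carries the class of the tower $[\ell^j]:E_1\to E_1$ to a class
\[c\in H^1(E_1,T_\ell E_2)\subseteq H^1(K,TE_2).\]
We have $E_2(K)=E_2(k)$, while $c$ is nonzero over $\bar k(E_1)$. So $c\notin\widehat{E_2(K)}$, and some member $P=P_N$ of its tower has no $K$-point. The tower $(P_{Nn})_n$ defines a section $s$ for $P$.

Each $P_n$ extends to a torsor over the curve $E_1$. Its fibre at any closed point $x$ is trivial, because $T_\ell H^1(k(x),E_2)=0$ by Tate duality. Let $F/K$ be finite. By Hensel's lemma, every $P_n$ has a point over the completion $F_x$ at each closed point $x$ of the smooth projective curve with function field $F$. Lichtenbaum's duality \cite{Lic69} shows that $\Br(F)\to\prod_x\Br(F_x)$ is injective. By Lemma~\ref{lem:lift}(1), $s^*c_1(L)=0$ for all $L\in\Pic(P_F)$. By Lemma~\ref{lem:lift}(2), $s$ lifts to every dense open subset of $P$.
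\end{proof}

\end{document}
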